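\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Solitary waves of arbitrary amplitude on a ferrofluid jet:\\ sharp conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axisymmetric solitary waves on a ferrofluid jet around a current-carrying wire are studied without any restriction on their amplitude. The magnetisation law is any concave, increasing function. For speeds up to and including the long-wave speed we determine exactly when a solitary wave of elevation exists. The answer is an explicit wedge in the parameter plane, at one edge of which the amplitude and slope of the waves become infinite. For sufficiently strong surface tension there is no solitary wave outside this wedge, whatever its sign or symmetry. As a consequence we identify the magnetic Bond numbers for which solitary waves exist at every subcritical speed. The proofs combine momentum identities, comparison principles and continuation from a static wave.
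\end{abstract}

\section{Introduction}\label{Intro}

A column of inviscid, incompressible ferrofluid is held around a straight wire by the azimuthal magnetic field of a current in the wire. We study axisymmetric, irrotational waves which travel along it with constant speed. In dimensionless cylindrical coordinates moving with the wave the fluid occupies the region $\{0<r<1+\eta(z)\}$. A \emph{solitary wave} is a nontrivial wave which tends to the undisturbed cylinder as $z\to\pm\infty$. It is a \emph{wave of elevation} if $\eta\geq0$, and we call it \emph{unimodal} if $\eta$ is even and nondecreasing on $(-\infty,0]$.

We use the formulation of Groves \& Nilsson \cite{GN}, which is recalled in Section \ref{Problem}. It contains two parameters $\alpha$ and $\beta$, which measure the magnetic and capillary forces against inertia, and a dimensionless magnetisation law $m_1$. We write
$$\gamma=\alpha-\beta,\qquad \nu(s)=\int_0^s m_1(t)\,\mathrm{d}t,\qquad \alpha_\star(\beta)=\frac{\beta+\frac12}{\nu(1)}$$
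and assume throughout that
\begin{equation}\label{M}
m_1\in C^\infty[0,\infty)\mbox{ is concave and strictly increasing},\qquad m_1(0)=0,\quad m_1(1)=1.
\end{equation}
The last condition is a normalisation.

These waves have been treated by a Korteweg-de Vries approximation (Rannacher \& Engel \cite{RE}), observed in the laboratory (Bourdin, Bacri \& Falcon \cite{BBF}) and computed at large amplitude (Blyth \& P\u{a}r\u{a}u \cite{BP}, Doak \& Vanden-Broeck \cite{DV}). The computed branches in \cite{BP} may end in a static wave or in a profile which traps a bubble. The rigorous theory, on the other hand, concerns small amplitudes. Groves \& Nilsson \cite{GN} used spatial dynamics to find solitary waves in three thin regions of unspecified size in the $(\beta,\gamma)$-plane. One of these regions lies just above the half-line $\{\gamma=2,\ \beta>\frac14\}$, and contains waves of elevation if $\alpha m_1'(1)>6$ and of depression if $\alpha m_1'(1)<6$. Groves, Nilsson \& Sch\"utz \cite{GNS} later obtained the waves of Korteweg-de Vries and nonlinear Schr\"odinger type by a different perturbation method. We know of no earlier existence theorem for travelling solitary waves of large amplitude on the jet.

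Our first result extends the waves of elevation to their entire range of existence in the half-plane $\{\gamma\geq2\}$, which consists of the speeds not exceeding that of long linear waves.

\begin{theorem}\label{T1}
\hfill
\begin{itemize}
\item[(i)] Suppose that $\gamma>2$. A solitary wave of elevation exists if and only if $\alpha<\alpha_\star(\beta)$.
\item[(ii)] Suppose that $\gamma=2$. A solitary wave of elevation exists if and only if $\alpha<\alpha_\star(\beta)$ and $\alpha m_1'(1)<6$.
\end{itemize}
Whenever these conditions hold there is a smooth unimodal wave with $\eta'>0$ on $(-\infty,0)$. In case (i) it decays exponentially.
\end{theorem}

The waves in part (ii) have finite amplitude at the critical speed and are therefore invisible to local bifurcation theory. At the other edge of the wedge $\{\beta+2<\alpha<\alpha_\star(\beta)\}$ the waves grow without bound.

\begin{theorem}\label{T2}
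Fix $\beta$ with $\beta+2<\alpha_\star(\beta)$. As $\alpha\uparrow\alpha_\star(\beta)$, all unimodal waves satisfy
$$\eta(0)=\frac{2\beta+o(1)}{\nu(1)(\alpha_\star(\beta)-\alpha)},\qquad \sup|\eta'|\to\infty.$$
\end{theorem}

For strong surface tension the wedge accounts for all solitary waves. No sign, symmetry, smallness or rate of decay is assumed in the next result.

\begin{theorem}\label{T3}
There is a number $\beta_\star$, depending only upon $m_1$, with the following property. For $\beta\geq\beta_\star$ and $\alpha\geq0$, a solitary wave exists if and only if $\beta+2<\alpha<\alpha_\star(\beta)$.
\end{theorem}

A given jet is characterised by its magnetic Bond number $B=\alpha/\beta$, and $c=\beta^{-1/2}$ is the wave speed in capillary units. For $B>1$ the minimum speed $c_0>0$ of linear waves is given by
$$c_0^2=\inf_{k>0}\frac{(B-1+k^2)I_1(k)}{kI_0(k)}\leq\tfrac12(B-1)$$
(see \cite{GNS}). It is natural to ask whether the small waves found for $c$ just below $c_0$ are part of an existence theory for all $c\in(0,c_0)$. Since the wedge is $\{1+2c^2<B<(1+\frac12c^2)/\nu(1)\}$ in these variables, Theorems \ref{T1} and \ref{T3} answer this question.

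\begin{corollary}
A jet with $B>1$ supports a solitary wave for every speed $c\in(0,c_0)$ if and only if $B\leq1/\nu(1)$.
\end{corollary}

Both of the standard magnetisation laws satisfy \eqref{M}.\\
\\
\emph{(i) The linear law} $m_1(s)=s$. Here $\nu(1)=\frac12$. The set described in Theorem \ref{T1} consists of the wedge $\{2<\gamma<\beta+1\}$ and the segment $\{\gamma=2,\ 1<\beta<4\}$. Every subcritical speed occurs precisely when $1<B\leq2$.\\
\\
\emph{(ii) The Langevin law} $m_1(s)=(\coth\tau s-(\tau s)^{-1})/(\coth\tau-\tau^{-1})$, $\tau>0$. The results hold with
$$\nu(1)=\frac{\log(\tau^{-1}\sinh\tau)}{\tau\coth\tau-1}.$$

In Section \ref{Problem} we derive three integral identities and a lower bound for the flow force, and deduce that the conditions in Theorem \ref{T1} are necessary. Section \ref{Apriori} contains \emph{a priori} results for unimodal waves and the proof of Theorem \ref{T2}. The waves are constructed in Section \ref{Continuation} by continuation from $c=0$, and Theorem \ref{T3} is proved in Section \ref{Strong}. We do not prove uniqueness, compute $\beta_\star$ or determine the range of the waves of depression for $\beta<\beta_\star$. As in \cite{GN,GNS}, the free surface is always a graph, so that overhanging waves are not covered by the nonexistence results.

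The plan of preserving monotonicity along a family of solitary waves, and recovering compactness from the absence of fronts, comes from the theory of gravity waves (see Amick \& Toland \cite{AT} and Chen, Walsh \& Wheeler \cite{CWW}). The maximum-principle argument which preserves monotonicity there does not apply in the presence of surface tension, and its replacement by Lemmas \ref{strict} and \ref{slow} is the main new step. Identity \eqref{N} is a local, axisymmetric relative of an identity of Starr \cite{Starr} (see also Wheeler \cite{Wheeler}); integral identities were used to exclude planar capillary solitary waves by Ifrim, Pineau, Tataru \& Taylor \cite{IPTT}. We also use the classical comparison principle for flows in nested regions (see Gilbarg \cite{Gilbarg}) and Weinstein's five-dimensional description of the stream function \cite{Weinstein}, which was applied to periodic waves on jets by Erhardt, Wahl\'en \& Weber \cite{EWW}. Standard elliptic estimates are taken from Gilbarg \& Trudinger \cite{GT}.

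\section{The ferrohydrodynamic problem}\label{Problem}

\subsection{Governing equations}

The velocity potential $\phi$ is an axisymmetric harmonic function in $\{r<1+\eta(z)\}$, regular on the axis, which satisfies
\begin{align}
&\eta_z+\phi_r-\phi_z\eta_z=0,\label{kin}\\
&-\phi_z+\tfrac12(\phi_r^2+\phi_z^2)-\alpha\left(\nu\Big(\frac1{1+\eta}\Big)-\nu(1)\right)\nonumber\\
&\hspace{3cm}+\beta\left(\frac1{(1+\eta)(1+\eta_z^2)^{1/2}}-\frac{\eta_{zz}}{(1+\eta_z^2)^{3/2}}-1\right)=0\label{dyn}
\end{align}
at $r=1+\eta$ (see \cite[\S2]{GN}). A solitary wave is a solution for which $\eta\in C^2(\RR)$, $\eta>-1$, $\eta\not\equiv0$, the function $\phi$ is $C^1$ up to the surface, and $\eta$, $\eta_z$, $\nabla\phi$ tend to zero, uniformly in $r$, as $|z|\to\infty$.

Set
$$B=\frac\alpha\beta,\quad\eps=\frac1\beta,\quad R=1+\eta,\quad\theta=\arctan R',\quad(u,v)=(1-\phi_z,-\phi_r),\quad q=(u^2+v^2)^{1/2}.$$
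In equations between functions of $z$ alone, $q$ is evaluated at the surface. Equation \eqref{kin} states that $v=uR'$ there, and \eqref{dyn} becomes
\begin{equation}\label{Bern}
R(\sin\theta)'+1-\cos\theta=P'(R)+\tfrac12\eps R(q^2-R^{-4}),
\end{equation}
where
$$P(R)=V(R)-\tfrac14\eps(R-R^{-1})^2,\qquad V(R)=B\int_1^R\big(\nu(1)-\nu(1/s)\big)s\ds-\tfrac12(R-1)^2.$$
Differentiating, one finds that $P'(R)=(R-1)Q(1/R)$ with
\begin{equation}\label{Q}
Q(t)=B\int_0^1m_1(t+s(1-t))\ds-1-\tfrac12\eps(1+t)(1+t^2).
\end{equation}
By \eqref{M} the function $Q$ is concave on $[0,\infty)$. We note that
$$\mu:=Q(1)=B-1-2\eps,\quad\delta:=-Q(0)=1+\tfrac12\eps-B\nu(1),\quad Q'(1)=\tfrac12Bm_1'(1)-3\eps.$$
In the original parameters these three numbers are $(\gamma-2)/\beta$, $\nu(1)(\alpha_\star-\alpha)/\beta$ and $(\alpha m_1'(1)-6)/(2\beta)$. Hypothesis \eqref{M} also implies that
\begin{equation}\label{nu}
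m_1'(1)>0,\qquad\tfrac12\leq\nu(1)<1,\qquad\nu(t)\geq t^2\nu(1)\quad(0\leq t\leq1).
\end{equation}

\subsection{The flow beneath a given surface}

A \emph{profile} is a function $R:\RR\to(0,\infty)$ which has a Lipschitz continuous derivative and finite, positive limits $R_\pm$ at $\pm\infty$. Given a profile, let $h$ be the unique bounded harmonic function in $\{(z,y)\in\RR\times\RR^4:|y|<R(z)\}$ which equals $1/(2R^2)$ on the boundary. It depends only upon $z$ and $r=|y|$, is $C^1$ up to the boundary, and tends to $1/(2R_\pm^2)$ in $C^1$ as $z\to\pm\infty$. The \emph{flow} of the profile is defined in $\Omega=\{0<r<R(z)\}$ by
$$\Psi=r^2h,\qquad u=\Psi_r/r,\qquad v=-\Psi_z/r.$$
It satisfies
\begin{equation}\label{CR}
(ru)_z+(rv)_r=0,\qquad u_r=v_z,
\end{equation}
with $\Psi=\frac12$ and $v=uR'$ at the surface, and $(u,v)\to(R_\pm^{-2},0)$ as $z\to\pm\infty$.

The velocity field of a solitary wave is of this form, with $\Psi=\int_0^ru(z,s)s\ds$. A solitary wave is therefore the same thing as a nonconstant $C^2$ profile with $R_\pm=1$ whose flow satisfies \eqref{Bern}, and we use this description also for $\eps=0$. Applying Schauder estimates and \eqref{Bern} in turn shows that all derivatives of $R$ and $h$ exist and are bounded for a solitary wave.

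\begin{lemma}\label{flow}
Let $R$ be a profile and $\Theta=\sup|\theta|$.
\begin{itemize}
\item[(i)] Its flow satisfies $r^2/(2\sup R^2)\leq\Psi\leq\frac12$, $u>0$ and $|v|\leq u\tan\Theta$ in $\overline\Omega$.
\item[(ii)] If $R$ is even, nonconstant and nondecreasing on $(-\infty,0]$, then $v>0$ in $\Omega\cap\{z<0\}$.
\item[(iii)] If $\tilde R\geq R$ is another profile, then $q\leq\tilde q$ at each point common to the two surfaces.
\end{itemize}
\end{lemma}
{\bf Proof.} We use the maximum principle for bounded functions in tubes of bounded cross-section.

(i) Comparing $h$ with a constant and with $1/(2r^2)$, which is harmonic away from the axis, gives the bounds for $\Psi$. Hopf's lemma then shows that $u>0$ at the surface. The functions $u$ and $v\cos\varphi$, where $\varphi$ is the azimuthal angle, are harmonic in the three-dimensional jet. The inequalities $u>0$ and $u\tan\Theta\geq v\cos\varphi$ therefore pass from its boundary to its interior.

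(ii) The harmonic function $-h_z=v/r$ vanishes at $z=0$. On the surface in $\{z<0\}$ it is nonnegative and not identically zero.

(iii) By (i) we have $\tilde h\leq h$ at $r=R$, and hence in $\Omega$. Equality holds at a common point of the surfaces, so that $Rq=\partial_n\Psi\leq\partial_n\tilde\Psi=R\tilde q$ there.\qed

\medskip
We associate with a flow the functions
$$S=\frac12\int_0^R(u^2-v^2)r\dr,\qquad M=\int_0^Ruvr^2\dr,\qquad D=\frac1{4R^2}-S$$
of $z$; the first is the kinetic part of the flow force. Since $\int_0^Rur\dr=\frac12$, one has
\begin{equation}\label{D}
\int_0^R(u-R^{-2})^2r\dr=\int_0^Ru^2r\dr-\frac1{2R^2},\qquad D=\frac12\int_0^R\big(v^2-(u-R^{-2})^2\big)r\dr,
\end{equation}
and in particular $D\to0$ as $z\to\pm\infty$. Equations \eqref{CR} imply that
\begin{align}
\big(\tfrac12r(u^2-v^2)\big)_z+(ruv)_r&=0,\label{axial}\\
(r^2uv)_z+\big(\tfrac12r^2(v^2-u^2)\big)_r&=-ru^2.\label{radial}
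\end{align}
The outward fluxes of these two vector fields through the surface are $\frac12q^2RR'\dz$ and $-\frac12q^2R^2\dz$, whence
\begin{equation}\label{derivs}
S'=-\tfrac12q^2RR',\qquad D'=\tfrac12(q^2-R^{-4})RR',\qquad M'=\tfrac12q^2R^2-\int_0^Ru^2r\dr.
\end{equation}

\begin{lemma}\label{force}
The flow of any profile satisfies
$$S\geq\frac{\cos^2\Theta}{4R^2}>0,\qquad D\leq\frac{\sin^2\Theta}{4R^2}\leq\frac{1-\cos\Theta}{2R^2}.$$
\end{lemma}
{\bf Proof.} Follow a solution of $\mathrm{d}z/\mathrm{d}r=-v/u$ from the point $(z_0,R(z_0))$ in the direction of decreasing $r$. This curve enters $\Omega$ along the normal, and $\mathrm{d}\Psi/\mathrm{d}r=rq^2/u>0$ along it. It therefore cannot return to the surface, and since its slope is bounded it reaches the axis. By \eqref{axial} the form $\frac12r(u^2-v^2)\dr-ruv\dz$ is closed. It vanishes on the axis and equals $\frac12q^2r\dr$ on our curve, so that $S(z_0)=\frac12\int q^2r\dr$, where the integral is taken along the curve. Using $u\geq q\cos\Theta$ and the Cauchy-Schwarz inequality, we find that
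$$\frac12=\int\frac{q^2}{u}r\dr\leq\frac1{\cos\Theta}\int qr\dr\leq\frac{R(z_0)S(z_0)^{1/2}}{\cos\Theta}.$$
The estimate for $D$ follows from its definition.\qed

\medskip
In Section \ref{Strong} we also need the functions
$$E=\int_0^R\big((u-R^{-2})^2+v^2\big)r\dr,\qquad K=-\int_0^R\psi v\dr,\qquad\mbox{where }\psi=\Psi-\frac{r^2}{2R^2}.$$
The function $\psi$ vanishes at $r=0$ and $r=R$, and $\psi_r=r(u-R^{-2})$. Using $v_z=u_r$ and integrating by parts, one finds that
\begin{equation}\label{K}
K'=E-\frac{R'}{R^3}\int_0^Rvr^2\dr\geq\frac E2-\frac{R'^2}{8R^2}.
\end{equation}
Furthermore $|\psi|\leq\min\{r(E/2)^{1/2},\frac12\}$ and $K^2\leq E\int_0^Rr^{-1}\psi^2\dr$, so that
\begin{equation}\label{Kbound}
|K|\leq\tfrac12RE,\qquad K^2\leq RE^{3/2}.
\end{equation}

\subsection{Necessary conditions for waves of elevation}\label{Necessary}

Consider a solitary wave. Multiplying \eqref{Bern} by $R'$, using \eqref{derivs} and integrating from $-\infty$ yields
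\begin{equation}\label{H}
R(1-\cos\theta)=P(R)+\eps D=V(R)+\tfrac14\eps(2-R^2)-\eps S,
\end{equation}
which expresses the conservation of the spatial Hamiltonian in \cite{GN}. It also follows from \eqref{Bern}, \eqref{D} and \eqref{derivs} that $N:=R^2\sin\theta-\eps M$ satisfies
\begin{equation}\label{N}
N'=RP'(R)+R(2\sin\theta\tan\theta-1+\cos\theta)+\eps\int_0^R(u-R^{-2})^2r\dr.
\end{equation}
The second term on the right-hand side is at least $R(1-\cos\theta)$, and $N\to0$ as $z\to\pm\infty$.

We can now prove the `only if' statements in Theorem \ref{T1}. Suppose that $\mu\geq0$ and $R\geq1$. If $\delta\leq0$, then $Q\geq0$ on $[0,1]$ by concavity. Hence $N'\geq R(1-\cos\theta)$, which forces $\theta\equiv0$. We must therefore have $\delta>0$, and \eqref{nu} shows that
\begin{equation}\label{range}
\mu\geq0,\ \delta>0\qquad\Longrightarrow\qquad\eps<1,\quad\mu<1-\eps,\quad\delta\leq\tfrac12(1-\eps).
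\end{equation}
If in addition $\mu=0$ and $Q'(1)\geq0$, then $Q\leq0$ on $[0,1]$, so that $P(R)\leq0$. At a point where $|\theta|=\Theta$, equation \eqref{H} and Lemma \ref{force} give $1-\cos\Theta\leq\frac12\eps(1-\cos\Theta)$, and again $\theta\equiv0$.

\section{A priori estimates}\label{Apriori}

Define
$$\Pi_+=\{(B,\eps):\eps\geq0,\ \delta>0,\ \mu>0\},\qquad\Pi=\Pi_+\cup\{(B,\eps):\eps\geq0,\ \delta>0,\ \mu=0,\ Q'(1)<0\}.$$
For parameters in $\Pi$ the concave function $Q$ is negative at $0$ and positive immediately to the left of $1$. There is therefore a number $R_1>1$, depending continuously upon the parameters, such that
\begin{equation}\label{sign}
P'>0\mbox{ on }(1,R_1),\qquad P'<0\mbox{ on }(R_1,\infty).
\end{equation}
Throughout this section $(B,\eps)\in\Pi$ and $R$ is a unimodal wave.

\subsection{Strict monotonicity}

\begin{lemma}\label{strict}
The wave satisfies $R(0)>R_1$, $R''(0)<0$ and $R'>0$ on $(-\infty,0)$.
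\end{lemma}
{\bf Proof.} If $R(0)\leq R_1$, then $P'(R)\geq0$ everywhere and \eqref{N} forces $\theta\equiv0$. Hence $R(0)>R_1$. Lemma \ref{flow}(iii) with $\tilde R\equiv R(0)$ shows that $q\leq R^{-2}$ at the crest, so that $R''(0)<0$ by \eqref{Bern}. Now suppose that $R'(z_0)=0$ for some $z_0<0$.

Consider first the case $R(z_0)\leq R_1$. Then $N'\geq0$ on $(-\infty,z_0]$, so that $0\leq N(z_0)=-\eps M(z_0)$. Since $M(z_0)>0$ by Lemma \ref{flow}, it follows that $\eps=0$. But then \eqref{H} gives $R(z_0)=1$, and \eqref{Bern} is an ordinary differential equation whose only solution with these data is $R\equiv1$.

In the case $R(z_0)>R_1$ we compare the flow with that of the profile
$$\tilde R(z)=\max\{R(z),R(z_0)\},$$
whose derivative is Lipschitz continuous because $R'(z_0)=0$. Its maximal inclination $\tilde\Theta$ is the maximum of $\theta$ over $[z_0,0]$, which is positive because $R''(0)<0$. Since $\tilde R$ is constant on $(-\infty,z_0]$, equation \eqref{derivs} shows that $\tilde D(z_0)=0$. Together with Lemma \ref{flow}(iii) it also shows that $D'\leq\tilde D'$ on $[z_0,0]$. For $z\in[z_0,0]$ we subtract \eqref{H} at $z_0$ from \eqref{H} at $z$ and use \eqref{sign} and Lemma \ref{force} to obtain
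$$R(1-\cos\theta)=P(R)-P(R(z_0))+\eps\big(D(z)-D(z_0)\big)\leq\eps\tilde D(z)\leq\tfrac12\eps(1-\cos\tilde\Theta).$$
Since $\eps<1$, this inequality fails at a point where $\theta=\tilde\Theta$.\qed

\subsection{Amplitude, slope and speed}

Inserting the formula for $V$ into \eqref{H}, we find that
\begin{equation}\label{cos}
R\cos\theta=1-\tfrac14\eps+\tfrac12\delta(R^2-1)+B\int_1^Rs\,\nu(1/s)\ds+\eps S.
\end{equation}

\begin{lemma}\label{bounds}
The wave satisfies $R<2/\delta$ and $\cos\theta\geq\delta^{1/2}$. Each derivative of $R$ and $h$ is bounded by a constant which is uniform over unimodal waves with parameters in a compact subset of $\Pi$.
\end{lemma}
{\bf Proof.} Lemma \ref{force}, \eqref{range} and \eqref{cos} give $R\cos\theta\geq\frac34+\frac12\delta R^2$, which implies the first two assertions. For the last it suffices, by \eqref{Bern} and Schauder estimates, to bound the supremum $\bar q\geq1$ of the surface speed.

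Use polar coordinates $(s,\vartheta)$ in the $(z,r)$-plane, centred at a point of the surface, with $\vartheta$ measured from the direction of decreasing $r$. The bound for the slope shows that $\Omega\subset\{|\vartheta|<\omega\}$ for a uniform $\omega\in(\frac\pi2,\pi)$. Choose $\frac12<a_1<a_2<\pi/(2\omega)$. The function $s^{a_1}\cos a_2\vartheta$ is comparable to $s^{a_1}$ in this sector, and its planar Laplacian is $(a_1^2-a_2^2)s^{a_1-2}\cos a_2\vartheta$. It is therefore a supersolution of the equation $\Psi_{zz}+\Psi_{rr}-r^{-1}\Psi_r=0$ for $s\leq s_0$, where $s_0\leq\frac12$ is uniform. The maximum principle yields $0\leq\frac12-\Psi\leq Cs^{a_1}$.

By \eqref{Bern} we have $|R''|\leq C\bar q^2$, so that the surface has uniformly bounded curvature when lengths are measured in units of $d=s_0\bar q^{-2}$. The boundary gradient estimate in a disc of radius $d$ now gives $\bar q\leq Cd^{a_1-1}\leq C\bar q^{\,2-2a_1}$, and $2-2a_1<1$.\qed

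\medskip\noindent
{\bf Proof of Theorem \ref{T2}.} In this limit $\delta\downarrow0$, while $\mu$ has a positive limit. Concavity gives $Q(t)\geq t\mu-(1-t)\delta$, so that $R(0)>R_1\geq1+\mu/\delta\to\infty$. The even function $S$ is positive and, by \eqref{derivs}, decreases from $\frac14$ on $(-\infty,0]$. Since $\nu(t)\leq\frac12m_1'(0)t^2$, equation \eqref{cos} shows that
$$\big|\cos\theta-\tfrac12\delta R\big|\leq CR^{-1}(1+\log R).$$
Evaluating at the crest yields $\delta R(0)\to2$, and evaluating where $R=\delta^{-1/2}$ yields $\inf\cos\theta\to0$.\qed

\medskip
The limiting relation $\cos\theta=\frac12\delta R$ is that satisfied by a sphere of radius $2/\delta$.

\subsection{A restriction on the rate of decay}

The next result is used to prevent loss of monotonicity at infinity.

\begin{lemma}\label{slow}
The function $\e^{-z}\sup_rv(z,r)$ does not tend to zero as $z\to-\infty$.
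\end{lemma}
{\bf Proof.} Let $w=v/u$ and $\Delta=\partial_z^2+\partial_r^2+r^{-1}\partial_r$. Since $\Delta u=0$ and $\Delta v=v/r^2$, we have $\Delta w+2u^{-1}\nabla u\cdot\nabla w=w/r^2$. Equations \eqref{CR} can be written as
$$(1+w^2)\frac{u_z}u=-ww_z-w_r-\frac wr,\qquad(1+w^2)\frac{u_r}u=w_z-w\Big(w_r+\frac wr\Big),$$
and it follows that
\begin{equation}\label{w}
\Delta w=\frac w{r^2}+\frac{2w}{1+w^2}\left(|\nabla w|^2+\frac{w_z+ww_r}r\right).
\end{equation}

Suppose that the assertion is false. Then $\e^{-z}w$ attains a positive maximum over $\overline\Omega\cap\{z\leq0\}$ at a point $(z_\star,r_\star)$. Here $z_\star<0$ and $r_\star>0$, because $w$ vanishes for $z=0$ and for $r=0$. Set $W=w(z_\star,r_\star)$. Since $R'=w$ at the surface, we have $R'\leq W\e^{z-z_\star}$ for $z\leq0$ and hence
\begin{equation}\label{RW}
r_\star\leq R(z_\star)\leq1+W.
\end{equation}

If the maximum is interior, then $w_z=W$, $w_r=0$ and $\Delta w\leq W$ there, so that \eqref{w} and \eqref{RW} lead to the contradiction
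$$1\geq\frac1{(1+W)^2}+\frac{2W}{1+W^2}\Big(W+\frac1{1+W}\Big)\geq\frac1{(1+W)^2}+\frac{2W}{1+W}>1.$$
The maximum therefore lies on the surface. In the remainder of the proof $R$, $\theta$, $S$ and $D$ are evaluated at $z_\star$, so that $\tan\theta=W$ and $0\leq v\leq Wu$ on this cross-section. If $W\leq1$, then \eqref{D} gives $S\geq(1-W^2)/(4R^2)$, and in any case $S>0$. Hence
\begin{equation}\label{DW}
D\leq\frac{\min\{1,\tan^2\theta\}}{4R^2}\leq\frac{1-\cos\theta}{R^2}.
\end{equation}

By \eqref{nu} the integral in \eqref{Q}, which equals $(\nu(1)-\nu(t))/(1-t)$, is at most $\nu(1)(1+t)$ for $t\in[0,1)$. Since $B\nu(1)<1+\frac12\eps$, it follows that
$$Q(t)\leq t-\tfrac12\eps t^2(1+t)\leq t(1-\eps t^3),\qquad0\leq t\leq1.$$
Thus $P'(s)\leq(1-s^{-1})(1-\eps R^{-3})$ for $1\leq s\leq R$, and $P(R)\leq(1-\eps R^{-3})(R-1-\log R)$. Inserting this estimate and \eqref{DW} into \eqref{H} and dividing by $1-\eps R^{-3}>0$, we obtain $R\cos\theta\geq1+\log R$. The function $(1+\log R)/R$ decreases for $R\geq1$, so that \eqref{RW} implies
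$$\frac{1+W}{(1+W^2)^{1/2}}\geq1+\log(1+W).$$
This inequality is false for $W>0$: the two sides agree at $W=0$, and their derivatives satisfy $(1-W)(1+W^2)^{-3/2}<(1+W)^{-1}$.\qed

\section{Global continuation}\label{Continuation}

\subsection{Formulation as an operator equation}

Let $Z=\RR\times\{y\in\RR^4:|y|<1\}$ and introduce the `flattened' variable
$$g(z,y)=h(z,R(z)y)-\frac1{2R(z)^2},$$
which vanishes on $\partial Z$. Fix $a\in(0,1)$. For $\sigma\geq0$ let $X_\sigma$ consist of the pairs $x=(\eta,g)$ which are even in $z$ and radial in $y$ and satisfy $g|_{\partial Z}=0$ and
$$\cosh(\sigma z)\,x\in C^{2,a}(\RR)\times C^{2,a}(\overline Z),$$
where the H\"older norms are global. Define $Y_\sigma$ in the same way with $C^{0,a}$ in place of $C^{2,a}$ and no boundary condition. Finally, let $X\subset X_0$ and $Y\subset Y_0$ be the closed subspaces of elements whose norms over $\{|z|>n\}$ tend to zero as $n\to\infty$.

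Even solitary waves are the nonzero solutions in $U=\{x\in X:\eta>-1\}$ of the equation $\FF(x;B,\eps)=0$, where
\begin{align*}
\FF_1&=-R(\sin\theta)'-1+\cos\theta+P'(R)+\tfrac12\eps R\big((1+R'^2)(R^{-2}+\partial_ng)^2-R^{-4}\big),\\
\FF_2&=\Big(\big(\partial_z-R^{-1}R'\,y\cdot\nabla_y\big)^2+R^{-2}\Delta_y\Big)\big(g+\tfrac12R^{-2}\big)
\end{align*}
and $\partial_n$ is the outward normal derivative on $\partial Z$. The mapping $\FF:U\times\RR^2\to Y$ is smooth, and its linearisation at $x=0$ is
$$\LL(\eta,g)=(-\eta''+\mu\eta+\eps\partial_ng,\ g_{zz}+\Delta_yg-\eta'').$$
The following result is proved in the Appendix.

\begin{lemma}\label{linear}
There is a continuous function $\lambda:\Pi_+\to(0,1)$ such that the following statements hold, with estimates which are locally uniform in $(B,\eps)\in\Pi_+$.
\begin{itemize}
\item[(i)] The operator $\LL$ is an isomorphism $X\to Y$, and $X_\sigma\to Y_\sigma$ for $0\leq\sigma<\lambda$.
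\item[(ii)] Suppose that $\lambda<\sigma<2$, $f\in Y_\sigma$ and $(\eta,g)=\LL^{-1}f$. There is a number $A(f)$ such that
$$|\eta'(z)-\lambda A(f)\e^{\lambda z}|\leq C\|f\|_{Y_\sigma}\e^{\sigma z},\qquad z\leq0,$$
and $(\eta,g)\in X_\sigma$ if $A(f)=0$. For $f$ in a bounded subset of $Y_\sigma$, equipped with the norm of $Y$, the number $A(f)$ is a continuous function of $(f,B,\eps)$.
\end{itemize}
\end{lemma}

It follows that $\mathrm{d}_1\FF[x]$ is Fredholm with index zero for $x\in U$ and $(B,\eps)\in\Pi_+$. Indeed, its principal part is triangular: the only second derivative in its first component is that of $\eta$, with coefficient $-R\cos^3\theta$, and its second component is uniformly elliptic in $g$. Its coefficients tend to those of $\LL$ as $|z|\to\infty$. Using Schauder estimates on a bounded set and the invertibility of $\LL$ outside it, one obtains
$$\|\xi\|_X\leq C\big(\|\mathrm{d}_1\FF[x]\xi\|_Y+\|\xi\|_{L^\infty(|z|\leq n)}\big)$$
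for some $n$. The operator is thus semi-Fredholm, and the path $\mathrm{d}_1\FF[sx]$, $0\leq s\leq1$, connects it to $\LL$ through such operators.

\subsection{The set of unimodal waves}

\begin{lemma}\label{compact}
The unimodal waves with parameters in a compact subset of $\Pi$ form a compact subset of $U\times\Pi$.
\end{lemma}
{\bf Proof.} Take a sequence $x_n$ of such waves with convergent parameters, and any sequence $z_n\to-\infty$. By Lemma \ref{bounds} a subsequence of $x_n(\cdot+z_n)$ converges locally with all its derivatives. The limit consists of a nondecreasing profile $R\geq1$ and its flow, and satisfies \eqref{Bern} and \eqref{H}. Letting $z\to\infty$ in these equations, we find that $P'(R_+)=P(R_+)=0$. By \eqref{sign} this is possible only for $R_+=1$, so that the limit is trivial.

The waves $x_n$ and their derivatives therefore decay uniformly in $n$, and a subsequence converges in $X$. Its limit is nontrivial because $R(0)\geq R_1>1$, and is thus a unimodal wave.\qed

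\begin{lemma}\label{open}
The unimodal waves with parameters in $\Pi_+$ decay exponentially and form a relatively open subset of the zero set of $\FF$ in $U\times\Pi_+$.
\end{lemma}
{\bf Proof.} Let $x_0$ be a unimodal wave and $\lambda_0$ the corresponding value of $\lambda$. Consider solutions $x$ close to $x_0$ in $X$ with nearby parameters. They satisfy
$$\LL x=\cA(x)x,\qquad\cA(x)=\int_0^1\big(\LL-\mathrm{d}_1\FF[sx]\big)\ds.$$
The operator $\cA(x)$ is local in $z$, and the local H\"older norms of its coefficients are bounded by a multiple of the local norms of $x$. In particular $\|\cA(x)x\|_{Y_{2\sigma}}\leq C\|x\|_{X_\sigma}^2$.

Set $\sigma=\frac34\lambda_0$, and let $\chi(z)$ be an even cut-off function which equals $1$ on a sufficiently large interval. The operator on the left-hand side of
$$\big(\LL-(1-\chi)\cA(x)\big)x=\chi\cA(x)x$$
is then a small perturbation of $\LL$, and is uniformly invertible both $X_0\to Y_0$ and $X_\sigma\to Y_\sigma$. The right-hand side has fixed compact support, so that $x$ is bounded in $X_\sigma$ and $\cA(x)x$ is bounded in $Y_{2\sigma}$. Lemma \ref{linear}(ii) now gives
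\begin{equation}\label{tail}
\eta'(z)=\lambda A\e^{\lambda z}+O(\e^{3\lambda_0z/2}),\qquad z\leq0,
\end{equation}
where the remainder is uniform and $A=A(\cA(x)x)$ depends continuously upon the solution.

Suppose that $A=0$ for $x_0$. By Lemma \ref{linear}(ii), if $x_0\in X_s$ with $s\geq\sigma$, then $x_0\in X_{\min\{2s,3/2\}}$. After finitely many steps we find that $x_0\in X_{3/2}$, so that $v=O(\e^{3z/2})$, contrary to Lemma \ref{slow}. Hence $A\neq0$, and $A>0$ because $x_0$ is unimodal. It follows from \eqref{tail} that all solutions close to $x_0$ have $\eta'>0$ on a common half-line $(-\infty,-n]$. On $[-n,0)$ the same is true by Lemma \ref{strict}, evenness and closeness in $C^2$.\qed

\subsection{Continuation from the static wave}

We use the following standard consequence of the theory of Smale \cite{Smale}.

\begin{lemma}\label{degree}
Let ${\mathcal G}:U\times[0,1]\to Y$ be smooth, with $\mathrm{d}_1{\mathcal G}$ everywhere Fredholm of index zero, and let $\Sigma$ be a compact, relatively open subset of ${\mathcal G}^{-1}(0)$. Suppose that $\Sigma$ has exactly one point in $U\times\{0\}$ and that $\mathrm{d}_1{\mathcal G}$ is invertible there. Then $\Sigma$ meets $U\times\{1\}$.
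\end{lemma}
{\bf Proof.} Fredholm mappings are locally proper, so that $\Sigma$ has a closed neighbourhood on which ${\mathcal G}$ is proper and has no other zeros. By the Sard-Smale theorem this restriction of ${\mathcal G}$ has arbitrarily small regular values. If the assertion were false, the preimage of such a value would be a compact one-dimensional manifold with exactly one boundary point.\qed

\medskip\noindent
{\bf Proof of Theorem \ref{T1}.} In view of Section \ref{Necessary} and Lemmas \ref{strict} and \ref{open}, it remains to find a unimodal wave for each $(B,\eps)\in\Pi$.

Begin with $(B_0,0)\in\Pi_+$, where $1<B_0<1/\nu(1)$. Equation \eqref{Bern} is now an ordinary differential equation, and its solutions homoclinic to $1$ satisfy $\cos\theta=1-P(R)/R$. The function $P$ has a nondegenerate double zero at $1$ and tends to $-\infty$ at infinity. By \eqref{sign} it is positive between $1$ and its only other zero in $[1,\infty)$, which is simple. Moreover $R-P(R)$ is the right-hand side of \eqref{cos}, which is positive for $R\geq1$. There is therefore exactly one unimodal wave.

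The linearisation of the ordinary differential equation at this wave tends to $\eta''=\mu\eta$ at infinity. Its decaying solutions thus form a one-dimensional space, spanned by the odd function $R'$. An element of the kernel of $\mathrm{d}_1\FF$ consequently has zero first component, and its second component vanishes by the maximum principle. Hence $\mathrm{d}_1\FF$ is invertible.

The set $\Pi_+$ is convex, so that each of its points is joined to $(B_0,0)$ by a segment in $\Pi_+$. By Lemmas \ref{compact} and \ref{open}, the unimodal waves over this segment form a set $\Sigma$ to which Lemma \ref{degree} applies. Unimodal waves therefore exist throughout $\Pi_+$. Finally, a point $(B,\eps)\in\Pi\setminus\Pi_+$ is the limit of the points $(B+n^{-1},\eps)\in\Pi_+$, and Lemma \ref{compact} provides a unimodal wave there.\qed

\section{Nonexistence for strong surface tension}\label{Strong}

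To prove Theorem \ref{T3} we must exclude solitary waves for small $\eps>0$, uniformly in $B\geq0$, in the three cases $\mu<0$, $\mu=0$ and $\delta\leq0$. We first choose a small number $\kappa\in(0,\frac12)$ and then take $\eps\leq\kappa^3$ sufficiently small. Both choices depend only upon $m_1$, as do the constants $C$ unless otherwise stated.

\subsection{The case $\mu<0$}

\begin{lemma}\label{fast}
There is no solitary wave with $\mu<0$ when $\eps$ is sufficiently small.
\end{lemma}
{\bf Proof.} Here $0\leq B\leq3$, so that $P(R)\leq\frac12\mu\eta^2+C|\eta|^3$ for $|\eta|\leq\frac12$. Let $I=(-\infty,z_1)$, $z_1\leq\infty$, be the maximal such interval on which $|\eta|<\kappa$. Equation \eqref{H} and the bounds $D\leq1/(4R^2)$ and $D\leq\frac12E$ show that
$$|R'|\leq C\kappa^{3/2}\leq\tfrac12\kappa,\qquad R'^2\leq C\big(P(R)+\eps E\big)\qquad\mbox{on }I.$$
We claim that at each point of $I$
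\begin{equation}\label{cone}
P(R)\leq0\qquad\mbox{or}\qquad\eta^2\leq\eps^{1/2}K.
\end{equation}
The first alternative holds near $-\infty$. Suppose that \eqref{cone} holds on $(-\infty,z_0]\subset I$. On this interval $|K|\leq E$ by \eqref{Kbound}, so that $R'^2\leq C\kappa\eps^{1/2}E$, and \eqref{K} gives $K'\geq\frac14E$. The function $E$ does not vanish on any interval, since otherwise $v\equiv0$ by analyticity and the wave would be trivial. As $K(-\infty)=0$, it follows that $K>0$. Furthermore
$$|\eta'|\leq C(\kappa\eps^{1/2})^{1/2}E^{1/2}\leq C(\kappa\eps^{1/2})^{1/2}K^{-1/2}K',$$
and integrating yields $\eta^2\leq C\kappa\eps^{1/2}K\leq\frac12\eps^{1/2}K$ on $(-\infty,z_0]$. By continuity \eqref{cone} and all these consequences hold throughout $I$.

Since $K$ is positive and increasing on $I$ but tends to zero at $+\infty$, the number $z_1$ is finite. By \eqref{Kbound} we have $K'\geq C^{-1}K^{4/3}$ on $I$, and integrating $(K^{-1/3})'$ over $(z_1-1,z_1)$ gives $K(z_1-1)\leq C$. We arrive at the contradiction
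$$\kappa=|\eta(z_1)|\leq|\eta(z_1-1)|+\tfrac12\kappa\leq C\eps^{1/4}+\tfrac12\kappa<\kappa.$$
\qed

\subsection{The cases $\mu=0$ and $\delta\leq0$}

In these cases $B\geq1$, and we use the length scale $l=B^{-1/2}\leq1$. For small $\eps$ it follows from \eqref{nu} that
\begin{equation}\label{cases}
Q'(1)\geq C^{-1}\quad\mbox{if }\mu=0,\qquad\qquad\mu\geq C^{-1}B\quad\mbox{if }\delta\leq0.
\end{equation}
Since $|P(R)|\leq CB\eta^2$ for $|\eta|\leq\frac12$, equation \eqref{H} and Lemma \ref{force} show that
\begin{equation}\label{smallslope}
|R'|\leq C\kappa\leq1\qquad\mbox{wherever }|\eta|\leq\kappa l.
\end{equation}
The main step is to show that the wave is small; the idea is that a deeper trough would have to overhang.

\begin{lemma}\label{small}
Suppose that $\mu=0$ or $\delta\leq0$, and that $\eps$ is sufficiently small. Every solitary wave satisfies $|\eta|\leq\kappa l$.
\end{lemma}
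{\bf Proof.} In this proof the constants may also depend upon $\kappa$.

\emph{Step 1: the upper bound.} Consider a positive global maximum of $\eta$. If $\delta\leq0$, then $Q(t)\geq\mu t$ on $[0,1]$, while \eqref{Bern} gives $P'(R)\leq\frac12\eps$. Hence $\mu(1-R^{-1})\leq\frac12\eps$ and $\eta\leq C\eps l^2$. If $\mu=0$, then $Q(t)\leq-C^{-1}(1-t)$ on $[0,1]$, so that $P(R)\leq-C^{-1}\min\{\eta,1\}^3$, while \eqref{H} gives $P(R)\geq-\frac14\eps$. Hence $\eta\leq C\eps^{1/3}$, and here $l\geq\frac12$. In both cases $\eta\leq\kappa l$.

\emph{Step 2: the static potential.} Write $\rho_s=(1+sl)^{-1}$ and note that
$$V'(R)=-RF(1/R),\qquad F(t)=\int_1^t(Bm_1(s)-1)\ds.$$
The function $F$ is convex and increasing on $[1,\infty)$, where $F(t)\geq(B-1)(t-1)+\int_1^t(m_1(s)-1)\ds$. Using the first term for $B\geq2$ and the second for $B\leq2$, we find for each $s>0$ a number $d_s>0$, independent of $B$, with
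\begin{equation}\label{F}
F(1+sl)\geq d_s/l.
\end{equation}
By convexity $F(t)\geq d_1l^{-2}(t-1)$ for $t\geq1+l$. For $n\geq2$ we have $n\rho_n\geq\frac43\rho_1$, and therefore
$$V(\rho_n)-V(\rho_1)\geq\tfrac12d_1(n^2\rho_n^2-\rho_1^2)\geq\tfrac7{32}d_1\frac{n^2}{1+n}\rho_n.$$
Since $V(\rho_\kappa)\leq V(\rho_1)$, we can fix $n$, depending only upon $m_1$, such that
\begin{equation}\label{gap}
V(\rho_n)-V(\rho_\kappa)\geq2\rho_n.
\end{equation}
The numbers $\rho_{\kappa/2}$, $\rho_\kappa$, $\rho_n,\ldots,\rho_{n+3}$ are bounded away from zero, and their differences are comparable to $l$.

\emph{Step 3: local estimates for the flow.} Lemma \ref{flow}(i) and Step 1 show that $0\leq\frac12-\Psi\leq Cl$ in $\Omega\cap\{r>\rho_{n+3}\}$. This function vanishes at the surface, and $\nabla\cdot(r^{-1}\nabla\Psi)=0$ in the $(z,r)$-plane. Testing the equation with $\chi^2(\frac12-\Psi)$, where $\chi$ is a cut-off function with $|\nabla\chi|\leq C/l$, gives the first of the estimates
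\begin{equation}\label{local}
\iint_{\Omega\cap\{z\in J,\,r>\rho_{n+2}\}}q^2\dr\dz\leq Cl^2,\qquad\int_{J\cap\{R\geq\rho_{n+1}\}}q^2\dz\leq Cl
\end{equation}
for every interval $J$ of length $l$. The second, which concerns the surface speed, follows from the first upon multiplying \eqref{radial} by a nonnegative cut-off function supported in $\{r>\rho_{n+2}\}$ and integrating over $\Omega$. Neither estimate requires a bound for the slope.

\emph{Step 4: the lower bound.} Suppose that $R$ takes the value $\rho_\kappa$, and that it first does so at $z_1$, so that $\theta(z_1)\leq0$. Let $[z_1,z_3)$ be the maximal interval starting at $z_1$ on which $\rho_{n+1}<R<\rho_{\kappa/2}$. Equation \eqref{Bern} implies that $(\sin\theta)'\leq-F(1/R)+\frac12\eps q^2$. By \eqref{F} and \eqref{local} we therefore have
$$\sin\theta(z_1+ls)\leq-d_{\kappa/2}s+C\eps(1+s)\leq C\eps-\tfrac12d_{\kappa/2}s$$
on this interval. It follows that $z_3-z_1\leq Cl$ and $R'\leq C\eps$ there. Thus $R$ exceeds $\rho_\kappa$ by at most $C\eps l$ and cannot reach $\rho_{\kappa/2}$, so that $R(z_3)=\rho_{n+1}$. Let $z_2\in(z_1,z_3)$ be the first point at which $R=\rho_n$. The second formula in \eqref{H} and \eqref{gap} give
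\begin{equation}\label{jump}
\eps\big(S(z_2)-S(z_1)\big)\geq V(\rho_n)-V(\rho_\kappa)-\rho_n\geq\frac1{1+n}.
\end{equation}

Now take a function $\chi\geq0$ with $|\nabla\chi|\leq C/l$ which vanishes if $z\leq z_1-l$ or $r\leq\rho_{n+1}$, and equals $1$ if $z\geq z_1$ and $r\geq\rho_n$. Multiply \eqref{axial} by $\chi$ and integrate over $\Omega\cap\{z<z_3\}$. There is no contribution from the cross-section $z=z_3$, on which $\chi=0$, so that \eqref{local} yields
$$\left|\int_{z_1-l}^{z_3}\chi q^2RR'\dz\right|\leq Cl\qquad\mbox{and hence}\qquad\int_{z_1-l}^{z_3}\chi q^2R(1-R')\dz\leq Cl.$$
The last integrand is nonnegative, because $R'\leq1$ to the left of $z_1$ by \eqref{smallslope} and $R'\leq C\eps$ on $[z_1,z_3]$. Restricting the integral to $[z_1,z_2]$ and using \eqref{derivs}, we obtain $S(z_2)-S(z_1)\leq C$, which contradicts \eqref{jump} for small $\eps$. Hence $R>\rho_\kappa\geq1-\kappa l$.\qed

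\medskip\noindent
{\bf Proof of Theorem \ref{T3}.} By Theorem \ref{T1} and Lemma \ref{fast} it remains to exclude a solitary wave with $\mu=0$ or $\delta\leq0$. Such a wave satisfies $|\eta|\leq\kappa$ and $|R'|\leq C\kappa$ by Lemma \ref{small} and \eqref{smallslope}. Define
$$p(R)=R-1\quad\mbox{if }\delta\leq0,\qquad\qquad p(R)=-R^{-3}\quad\mbox{if }\mu=0.$$
For $|\eta|\leq\kappa$ it follows from \eqref{cases} that $Q(1/R)>0$ in the first case and $P'(R)\leq0$ in the second. In both cases $p(R)P'(R)\geq0$ and $\frac32p(1)+p'(1)\geq1$. Using \eqref{K}, \eqref{N} and the estimate $|M|\leq C(E^{1/2}+E)$, we find that
\begin{align*}
\big(p(R)N+K\big)'&=p(R)N'+p'(R)R'(R^2\sin\theta-\eps M)+K'\\
&\geq\big(\tfrac32p(1)+p'(1)-\tfrac18-C\kappa\big)R'^2+\big(\tfrac12-C\kappa\big)E\ \geq\ \tfrac12R'^2.
\end{align*}
Since $p(R)N+K\to0$ as $z\to\pm\infty$, the wave is trivial.\qed

\section*{Appendix: The linearised problem}
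\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Lemma \ref{linear}. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_1$, and recall that $j_1^2>14$ and $\sum j_n^{-2}=\frac18$.

The Dirichlet Laplacian $\Delta_Z$ in $Z$ is invertible between the weighted H\"older spaces of Section \ref{Continuation} for $0\leq\sigma\leq2$, as one sees from the barriers $\e^{\pm\sigma z}J_1(3|y|)/|y|$ and Schauder estimates. Separation of variables shows that $\partial_n\Delta_Z^{-1}$ acts on functions of $z$ alone as the Fourier multiplier
$$\hat b(k)=\frac{I_2(k)}{kI_1(k)}=\sum_{n=1}^\infty\frac2{k^2+j_n^2},$$
that is, as convolution with $b(z)=\sum j_n^{-1}\e^{-j_n|z|}$. The equation $\LL(\eta,g)=(f_1,f_2)$ is therefore equivalent to $g=\Delta_Z^{-1}(f_2+\eta'')$ together with
\begin{equation}\label{scalar}
-\eta''+\eps b*\eta''+\mu\eta=f_0,\qquad f_0:=f_1-\eps\partial_n\Delta_Z^{-1}f_2.
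\end{equation}
In the strip $\{|\mathrm{Im}\,k|\leq2\}$ we have $|\hat b(k)|\leq\hat b(2\ii)<\frac12$, and $\eps<1$ by \eqref{range}. The Neumann series thus shows that $(I-\eps b*)^{-1}$ is convolution with a positive measure with respect to which $\e^{2|z|}$ is integrable. Because
\begin{equation}\label{second}
\eta''=(I-\eps b*)^{-1}(\mu\eta-f_0),
\end{equation}
bounds for $\eta$ and $f_0$ in $C^{0,a}$ with weight $\cosh\sigma z$ or $\e^{-\sigma z}$, $0\leq\sigma\leq2$, imply the corresponding bound for $\eta$ in $C^{2,a}$.

The symbol of \eqref{scalar} is $L(k)=k^2(1-\eps\hat b(k))+\mu$. It satisfies $|L(k)-k^2|\leq\frac34|k|^2$ at points of the strip with $|k|\geq2$, so that by Rouch\'e's theorem it has exactly two zeros in the strip. Since $L(0)=\mu>0$ and $L(\ii)\leq\mu-1+\frac12\eps<0$ by \eqref{range}, these are simple zeros $\pm\ii\lambda$ with $\lambda\in(0,1)$. Shifting the contour of integration, we find that
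$$G(z):=\frac1{2\pi}\int_\RR\frac{\e^{\ii kz}}{L(k)}\,\mathrm{d}k=G_0\e^{-\lambda|z|}+O(\e^{-2|z|}),$$
where $\lambda$ and $G_0$ depend continuously upon the parameters and the remainder is locally uniform. As $L$ has no real zeros, $\eta=G*f_0$ is the only bounded solution of \eqref{scalar}. This formula and \eqref{second} prove part (i) for $X_\sigma$. The result for $X$ follows because $Y_\sigma$ is dense in $Y$ for $\sigma>0$.

For part (ii) define
$$A(f)=G_0\int_\RR\e^{-\lambda s}f_0(s)\ds,$$
which has the stated continuity by dominated convergence. The function $\tilde\eta=\eta-A(f)\e^{\lambda z}$ is the convolution of $f_0$ with $\tilde G=G-G_0\e^{\lambda z}$, and $\e^{-\sigma z}\tilde G$ is integrable for $\lambda<\sigma<2$. Since $\tilde\eta$ also solves \eqref{second}, the norm of $\e^{-\sigma z}\tilde\eta$ in $C^{2,a}(\RR)$ is at most $C\|f\|_{Y_\sigma}$, which gives the estimate for $\eta'$. If $A(f)=0$, then evenness shows that $\cosh(\sigma z)\eta\in C^{2,a}(\RR)$, and the formula for $g$ shows that $(\eta,g)\in X_\sigma$.

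\end{document}
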